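# Critical scaling in hidden state inference at any lag for linear Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how accurately the hidden nodes of a large random linear network can be inferred when the observations extend only a finite time, the lag, beyond the moment of interest. For a small ratio $\alpha$ of observed to hidden nodes, Bravi and Sollich found a master curve for the posterior power spectrum near the stability threshold. It describes infinite lag and the stable side. We find and prove the scaling form of the two-time posterior covariance at every lag and on both sides of the threshold, for every interaction symmetry $-1<\eta<1$. If $c_\infty$ is the known master curve, the one for real-time inference is $c_\infty e^{c_\infty^2/2}$. At the threshold, the real-time error exceeds the infinite-lag error by a universal factor $1.261\ldots$, and closing the gap requires a lag much longer than $\alpha^{-1/2}$, although the errors decorrelate in a time $\alpha^{-1/4}$. Beyond the threshold the real-time error is at least exponential in $1/\alpha$, for any observation matrix of bounded norm.

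*Keywords: Inference, Kalman Filter, Mean Field, Critical Scaling, Random Matrices*

## 1. Introduction

The error in reconstructing the hidden part of a dynamical system depends on when the estimate is needed. One may use a record extending far into the future (smoothing), only the data collected so far (filtering), or data up to a fixed lag [4].

For linear Langevin dynamics with random couplings, the smoothing problem was solved in the thermodynamic limit by Bravi and Sollich [2] and by Bravi, Opper and Sollich [3]. With infinitely long records, time translation invariance reduces it to an algebraic equation at each frequency. Bravi and Sollich [1] extracted the critical behaviour of this equation. For generic interaction symmetry and few observations, they found that the inference error and its relaxation time both diverge as $\alpha^{-1/4}$ at the stability threshold.

At finite lag the end of the record breaks time translation invariance, and the frequencies no longer decouple. To our knowledge, no scaling form is known in this case, or beyond the threshold. Random matrix results on Riccati recursions [5] concern matrices redrawn at each time step, and recent work on covariances near instability [6] concerns networks without observations. For unstable networks, exponential lower bounds are known for the dual control problem [7–9].

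In this paper we obtain the critical scaling form at all lags and on both sides of the threshold (theorem 2). The master curve and the $\alpha^{-1/4}$ laws of [1] are its infinite-lag, stable-side limit. We enclose the solution of the two-time mean-field equations between explicit upper and lower bounds, so no scaling ansatz is assumed.

The paper is organized as follows. Section 2 sets up the model and its thermodynamic limit. Section 3 gives the scaling form and its consequences for master curves, timescales and inference errors, followed by a bound for the whole unstable phase (theorem 3). The proofs are in appendices A–C.

## 2. Posterior dynamics at finite lag

### 2.1. Set up

As in [1], $N$ hidden variables $x$ and $N^{\rm s}$ observed variables $x^{\rm s}$ obey

$$
\partial_t x=(J-\lambda)x+K^{\rm bs}x^{\rm s}+\xi,\qquad 
\partial_t x^{\rm s}=(J^{\rm ss}-\lambda)x^{\rm s}+Kx+\xi^{\rm s},
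$$

with independent white noises of variances $\sigma_{\rm b}^2$ and $\sigma_{\rm s}^2$. The matrices $J$ and $K$ are independent and Gaussian, with $\langle J_{il}^2\rangle=j^2/N$, $\langle J_{il}J_{li}\rangle=\eta j^2/N$ for $i\ne l$, and $\langle K_{ai}^2\rangle=k^2/N$. We take $N^{\rm s}/N\to\alpha>0$ and $|\eta|<1$.

We use units $j=\sigma_{\rm b}=1$ and absorb $\sigma_{\rm s}$ into $K$. Its entries then have variance $\sigma^2/N$, with $\sigma=k\sigma_{\rm b}/\sigma_{\rm s}$. The hidden dynamics is stable for $\lambda>\lambda_c=1+\eta$, that is, for $\gamma=j/\lambda<\gamma_c=1/(1+\eta)$.

It is useful to write

$$
J=H+gG,\qquad g^2=1-|\eta|,\qquad H=\sqrt{|\eta|/2}\,\big(G'\pm G'^{T}\big),
$$

where $G,G'$ have independent $\mathcal N(0,1/N)$ entries and the sign is that of $\eta$. The matrix $H$ is normal. Its eigenvalues $\zeta$ have as limiting law $\mu$ the semicircle on the segment $[-2\sqrt\eta,2\sqrt\eta]$, which is imaginary for $\eta<0$.

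Let the record cover $[-T,0]$, with $x(-T)$ known, and put $A=J-\lambda$. The posterior fluctuations of $x$ are Gaussian. Their covariance $\mathcal G_T$ is the inverse of the quadratic form

$$
\mathcal Q[x]=\int_{-T}^0\big(|\dot x-Ax|^2+|Kx|^2\big)\,dt,\qquad x(-T)=0 .
$$

Our object of study is

$$
C(t,t')=\lim_{N,T\to\infty}\frac1N\operatorname{tr}\mathcal G_T(t,t'),\qquad t,t'\le0 .\tag{2.1}
$$

The inference error at lag $\ell$ is $E(\ell)=C(-\ell,-\ell)$. Thus $E(0)$ is the stationary error of the Kalman filter, and $E(\infty)$ is the error studied in [1].

### 2.2. Thermodynamic limit

We regard $C$ as an operator on $L^2(-\infty,0)$. Let $R_\zeta$ be the causal operator with kernel $e^{(\zeta-\lambda)(t-t')}$ for $t>t'$. For nonnegative operators write

$$
[X|Y]=X(1+YX)^{-1},
$$

which is the covariance $X$ updated by the information $Y$.

**Proposition 1.** *For every $\lambda$, the limit (2.1) exists in probability, is finite, and does not depend on the order of the two limits. If $\lambda>\operatorname{Re}\zeta$ on the support of $\mu$, there is a bounded operator $\Theta\ge0$ such that*

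$$
\begin{aligned}
C&=F_1(C,\Theta):=\int d\mu(\zeta)\,[R_\zeta\Sigma R_\zeta^*\,|\,\Theta],\qquad \Sigma=1+g^2C,\\
\Theta&=F_2(C,\Theta):=\alpha(\sigma^{-2}+C)^{-1}+g^2\int d\mu(\zeta)\,[R_\zeta^*\Theta R_\zeta\,|\,\Sigma].
\end{aligned}\tag{2.2}
$$

The condition on $\lambda$ holds in a neighbourhood of $\lambda_c$. Here $\Sigma$ is the effective noise acting on a hidden mode, and $\Theta$ is the information available about it.

### 2.3. Comparison with known results

Equations (2.2) are a counterpart of the two-time equations that the extended Plefka expansion gives in [2]. Separating $H$ from $J$ removes the response function from the unknowns. It also makes the equations monotone, which is what our proof uses.

As a check, take $\eta=0$ and a doubly infinite record, so that all operators are functions of the frequency $\omega$. The second equation gives $\Theta=\alpha\Sigma/(\sigma^{-2}+C)$, and the first becomes

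$$
\frac{1+C}{C}=\frac{\alpha(1+C)^2}{\sigma^{-2}+C}+\lambda^2+\omega^2 .
$$

This is the algebraic equation of [1,3] at $\eta=0$.

## 3. Critical region

### 3.1. Dimensionless variables

Two different timescales diverge as $\alpha\to0$. We define

$$
\varepsilon=\sqrt{\frac{1+\eta}{1-\eta}\,\alpha},\qquad 
\omega_*=\sqrt{\frac{(1-\eta)^3}{1+\eta}\,\varepsilon}\ \propto\alpha^{1/4},\qquad 
\tau_*=\frac1{\sqrt{(1-\eta^2)\alpha}} .
$$

The scaled distance from the threshold, frequency and time are

$$
u=2(\lambda-\lambda_c)\tau_*,\qquad \nu=\omega/\omega_*,\qquad s=t/\tau_*,
$$

and we set $m=u+\nu^2$. The unstable side is $u<0$.

### 3.2. Critical scaling

For each real $m$, consider the following system on $s\le0$:

$$
\partial_sc=1-mc-bc^2,\qquad -\partial_sb=\frac1c-mb-b^2c .\tag{3.1}
$$

The variance $c$ propagates forwards in time and the information $b$ backwards. The fixed point is $b=1$, $c=c_\infty$, where

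$$
c_\infty(m)=\tfrac12\big(\sqrt{m^2+4}-m\big).
$$

Let $c(m,s),b(m,s)$ be the solution that tends to this fixed point as $s\to-\infty$ and satisfies $b(m,0)=0$. We construct it in section 3.3.

**Theorem 2.** *Fix $-1<\eta<1$, $\sigma>0$ and $u\in\mathbb R$, and let $\lambda=\lambda_c+u/(2\tau_*)$. As $\alpha\to0$, uniformly in $t,t'\le0$,*

$$
C(t,t')=\frac{(1-\eta)^{7/4}}{(1+\eta)^{3/4}}\,\alpha^{-1/4}
\left[\int_{-\infty}^{\infty}\frac{d\nu}{2\pi}\,e^{i\nu\omega_*(t-t')}\,
c\Big(u+\nu^2,\frac{t+t'}{2\tau_*}\Big)+o(1)\right].\tag{3.2}
$$

The prefactor equals $\omega_*/\varepsilon$, so $c/\varepsilon$ is the local posterior power spectrum. The scaling function depends on neither $\eta$ nor $\sigma$.

### 3.3. Power spectrum master curves

System (3.1) is Hamiltonian: $\partial_sc=\partial_bI$ and $\partial_sb=-\partial_cI$, with

$$
I=b(1-mc)-\tfrac12b^2c^2+\ln c .
$$

Put $\theta=bc$ and $U(\theta)=\ln\theta-m\theta-\theta^2/2$. The function $U$ is strictly concave, with its maximum at $c_\infty$. The equations become $\partial_s\theta=b-1$ and $\partial_sb=-bU'(\theta)$, and conservation of $I$ gives

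$$
b-1-\ln b=U(c_\infty)-U(\theta),\qquad 
s=-\int_0^\theta\frac{d\theta'}{1-b(\theta')},\qquad c=\frac\theta b .\tag{3.3}
$$

For $0<\theta<c_\infty$, the first equation has a unique root $b\in(0,1)$, which increases from $0$ to $1$ with $\theta$. So (3.3) is the required solution in parametric form, and $\partial_sb<0$.

At the fixed point $I=\ln c_\infty+c_\infty^2/2$, while at $b=0$ we have $I=\ln c$. The master curve for real-time inference is therefore

$$
\boxed{\,c(m,0)=c_\infty(m)\,\exp\!\big[\tfrac12c_\infty(m)^2\big]\,}.\tag{3.4}
$$

At infinite lag and for $u>0$, the function $u\,c_\infty$ is the master curve of [1]. The variables used there are $\bar\alpha=1/u^2$ and $\bar\Omega^2=\nu^2/u$.

We note two bounds for later use:

$$
c(m,s)>c_\infty(m),\qquad c(m,s)<1/m\quad\text{if }m>0.\tag{3.5}
$$

Indeed, $0\le b<1$ gives $1-mc-c^2<\partial_sc\le1-mc$. A violation of either bound would persist backwards in time and contradict $c\to c_\infty$.

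### 3.4. Relaxation time and waiting time for $\gamma\to\gamma_c$ and $\alpha\to0$

By (3.2), inference errors decorrelate on the scale $1/\omega_*\propto\alpha^{-1/4}$ at every lag. This agrees with the relaxation time of [1].

The time one must wait for the best estimate is much longer. Since $c>c_\infty$ at every finite $s$, theorem 2 implies

$$
E(\ell)/E(\infty)\to1\quad\text{if and only if}\quad \ell/\tau_*\to\infty .
$$

The waiting time $\tau_*\propto\alpha^{-1/2}$ thus scales as the square of the relaxation time. Linearizing (3.1) shows that $c-c_\infty$ decays in $|s|$ at the rate $\sqrt{1+c_\infty^{-2}}$.

### 3.5. Equal time posterior variance for $\gamma\to\gamma_c$ and $\alpha\to0$

In units of $\omega_*/\varepsilon$, the smoothing and filtering errors tend to

$$
\Phi_{\rm s}(u)=\int\frac{d\nu}{2\pi}\,c_\infty,\qquad 
\Phi_{\rm f}(u)=\int\frac{d\nu}{2\pi}\,c_\infty e^{c_\infty^2/2},\qquad c_\infty=c_\infty(u+\nu^2).
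$$

At $u=0$ we have $\nu^2=1/c_\infty-c_\infty$. Integrating by parts and substituting $y=c_\infty^2$ gives

$$
\Phi_{\rm s}(0)=\frac{B(\frac14,\frac32)}{2\pi},\qquad 
\Phi_{\rm f}(0)=\frac1{2\pi}\int_0^1y^{-3/4}(1-y)^{1/2}(1+y)\,e^{y/2}\,dy .
$$

The first formula fixes the constant in the $\alpha^{-1/4}$ law of [1]. Expanding the second gives, at $\gamma=\gamma_c$,

$$
\lim_{\alpha\to0}\frac{E(0)}{E(\infty)}=\sum_{n\ge0}\frac{2n+1}{2^n\,n!}\,\frac{(1/4)_n}{(7/4)_n}=1.261\ldots,
$$

where $(\cdot)_n$ is the rising factorial.

For $u\to+\infty$, both functions behave as $1/(2\sqrt u)$. For $m\to-\infty$, we have $c_\infty^2=m^2+2+o(1)$. Hence, as $u\to-\infty$,

$$
\Phi_{\rm s}(u)\simeq\frac{2}{3\pi}|u|^{3/2},\qquad 
\Phi_{\rm f}(u)\simeq\frac{e}{2\sqrt\pi}\,|u|^{1/2}\,e^{u^2/2},\tag{3.6}
$$

the second by Laplace's method. On the unstable side the smoothing error grows as a power, while the filtering error grows exponentially.

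### 3.6. Equal time posterior variance for $\gamma>\gamma_c$ and $\alpha\to0$

The exponential growth persists throughout the unstable phase, and designing $K$ cannot remove it. Let $\mu_A$ be the uniform law on the ellipse with centre $-\lambda$ and semi-axes $1\pm\eta$. Define

$$
V=\sup_{\operatorname{Re}z>0}\ \int_{\operatorname{Re}w>0}\ln\left|\frac{z+\bar w}{z-w}\right|d\mu_A(w),
$$

which is positive for $\lambda<\lambda_c$.

**Theorem 3.** *Fix $\lambda<\lambda_c$, $k_0<\infty$ and $\delta>0$, and let $\alpha$ be small enough. With probability tending to one as $N\to\infty$, the following holds for every $N^{\rm s}\times N$ matrix $K$ with $\|K\|\le k_0$, including those chosen with knowledge of $J$. The stationary filter covariance $P$ satisfies*

$$
\frac1N\operatorname{tr}P\ge\exp\frac{2V-\delta}{\alpha}.
$$

As $\lambda\uparrow\lambda_c$, one has $2V\simeq2(\lambda_c-\lambda)^2/(1-\eta^2)$, so $2V/\alpha\simeq u^2/2$. This is the exponent in (3.6), obtained here by an independent argument. Unlike the bound of [9], theorem 3 does not involve the condition number of the eigenvectors of $A$.

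## 4. Conclusion

We have extended the generic critical scaling of [1] from infinite lag and stable dynamics to every lag and both sides of the threshold, and proved it. The extension reveals a second diverging timescale and a closed relation between the filtering and smoothing spectra. It also shows an exponential separation of the two errors in the unstable regime.

Our analysis does not cover $\eta=\pm1$ or the second critical region of [1]. At fixed $\lambda<\lambda_c$ we have proved only a lower bound. Its agreement with (3.6) suggests that the rate $2V$ is exact for random $K$, but this remains open.

## Appendix A. Thermodynamic limit

This appendix proves proposition 1. Constants may depend on $\alpha,\eta,\lambda,\sigma$, but not on $N$.

### A.1. Uniform observability

We show that, with probability tending to one, every path satisfies on every unit interval $\mathcal I$

$$
\sup_{\mathcal I}|x|^2\le\kappa_0\int_{\mathcal I}\big(|\dot x-Ax|^2+|Kx|^2\big)dt .\tag{A.1}
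$$

By discarding rows of $K$, we may assume that $\alpha<1$ and that $1/\alpha$ is not an integer. The singular values of a $p\times q$ matrix with independent $\mathcal N(0,1/N)$ entries lie, with probability tending to one, within $o(1)$ of the interval between $|\sqrt p-\sqrt q|/\sqrt N$ and $(\sqrt p+\sqrt q)/\sqrt N$ [10]. All the rectangular Gaussian matrices below are therefore well conditioned.

We first claim that $|v|\le\text{const}\sum_{l\le1/\alpha}|KA^lv|$. We use a block version of Trotter's reduction [11], by induction over pairs $(A,K)$ with $n=N,N-N^{\rm s},\dots$ columns.

If $n<N^{\rm s}$, the term $l=0$ suffices. Otherwise rotate so that $K=(K',0)$ with $K'$ square, which leaves the law of $A$ unchanged. Then $|KA^lv|$ controls the first block $(A^lv)_1$. The difference $(A^{l+1}v)_1-A_{12}A_{22}^lv_2$ is a bounded linear function of the $(A^{l'}v)_1$ with $l'\le l$, so the vectors $A_{12}A_{22}^lv_2$ are controlled too. Since $(A_{22},A_{12})$ is a pair of the same kind with $n-N^{\rm s}$ columns, the claim follows.

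Now let $f(t)=Ke^{At}v$. For $l\le1/\alpha<l_0$ we have the dimension-free interpolation inequality

$$
|f^{(l)}(0)|\le\delta\sup_{[0,1]}|f^{(l_0)}|+\text{const}_\delta\,\|f\|_{L^2(0,1)} .
$$

For small $\delta$ this gives $|v|\le\text{const}\,\|f\|_{L^2(0,1)}$. Duhamel's formula then gives (A.1).

### A.2. Long records

We have $v^T\mathcal G_T(t,t)v=\sup_x|v\cdot x(t)|^2/\mathcal Q[x]$, where the paths vanish up to time $-T$. So $\mathcal G_T$ increases with $T$. By (A.1), its kernel and its operator norm are bounded by $\kappa_0$.

Multiply a path by a cutoff that rises linearly from $0$ at $-T$ to $1$ at $-T/2$. By (A.1), this increases $\sqrt{\mathcal Q}$ by at most a factor $1+2\sqrt{\kappa_0}/T$. Therefore

$$
\mathcal G_T(t,t)\le\mathcal G_\infty(t,t)\le(1+2\sqrt{\kappa_0}/T)^2\,\mathcal G_T(t,t),\qquad t\ge-T/2 .
$$

As $\mathcal G_\infty-\mathcal G_T\ge0$, the off-diagonal kernel converges too. The convergence is uniform in $N$, so the limits in (2.1) commute. A similar cutoff between $-\ell$ and $0$ identifies $E(\infty)$ with the error for a doubly infinite record.

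### A.3. Large networks

Fix $T$. Let $\mathcal D=\partial_t-A$ with zero initial condition, $\mathcal R=\mathcal D^{-1}$ and $M=K^*K$. Then

$$
\mathcal G=\mathcal R(1+\mathcal R^*M\mathcal R)^{-1}\mathcal R^* .
$$

For bounded $\|A\|$ and $\|M\|$, its kernel is a uniform limit of polynomials in $A,A^*,M$. By asymptotic freeness [12], normalized traces of such polynomials converge in probability. Their limits are unchanged if $G$ and $K$ are complex Gaussian and $H$ is a deterministic diagonal matrix with limiting law $\mu$. We make this replacement and consider

$$
\mathcal M=\begin{pmatrix}0&\mathcal D^*&K^*\\ \mathcal D&-1&0\\ K&0&-1\end{pmatrix}.
$$

The diagonal blocks of $\mathcal M^{-1}$ are $\mathcal G$, $\mathcal D\mathcal G\mathcal D^*-1$ and $K\mathcal GK^*-1$. We also have

$$
\mathcal D\mathcal G=\mathcal R^*(1-M\mathcal G),\qquad 
\mathcal D\mathcal G\mathcal D^*-1=-\mathcal R^*(M-M\mathcal GM)\mathcal R .
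$$

Hence, apart from the $-1$ in the last block, every block is an integral operator whose kernel is bounded in matrix norm by $e^{\text{const}(1+\|G\|+\|K\|)}$. This bound has moments bounded in $N$.

Let $\mathcal N_1,\mathcal N_2,\mathcal N_3$ be the normalized traces over nodes of the diagonal blocks, and let $\mathcal M_0=\mathbb E\mathcal M$. Gaussian integration by parts gives exactly

$$
\mathbb E\big[(\mathcal M_0-\mathcal S)\mathcal M^{-1}\big]=1,\qquad 
\mathcal S=\operatorname{diag}\big(g^2\mathcal N_2+\tfrac{N^{\rm s}}N\sigma^2\mathcal N_3,\ g^2\mathcal N_1,\ \sigma^2\mathcal N_1\big).
$$

The derivative of $\mathcal N_i$ with respect to one entry of $G$ or $K$ has a kernel of size $O(1/N)$. The Gaussian Poincaré inequality thus gives $\mathbb E\|\mathcal S-\mathbb E\mathcal S\|_{\rm HS}^2=O(1/N)$.

Put $C=\mathbb E\mathcal N_1$ and $\Theta=-\mathbb E\mathcal S_{11}\ge0$. Up to $O(N^{-1/2})$ in norm, $\mathbb E\mathcal M^{-1}$ is then the inverse of

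$$
\begin{pmatrix}\Theta&(\partial_t+\lambda-H)^*&0\\ \partial_t+\lambda-H&-\Sigma&0\\0&0&-(1+\sigma^2C)\end{pmatrix},
$$

and this inverse is uniformly bounded. Its diagonal blocks are $[R_\zeta\Sigma R_\zeta^*|\Theta]$, $-[R_\zeta^*\Theta R_\zeta|\Sigma]$ and $-(1+\sigma^2C)^{-1}$. Taking traces and letting $N\to\infty$ gives (2.2) on $[-T,0]$.

Finally, as $T$ grows, $C$ increases and stays below $\kappa_0$, while $\Theta$ decreases and stays between $0$ and $g^2+\alpha\sigma^2$. Both converge strongly. The $R_\zeta$ are uniformly bounded on the half-line, and $[X|Y]$ is strongly continuous on bounded sets, so (2.2) holds in the limit. ∎

## Appendix B. Scaling analysis

This appendix proves theorem 2.

### B.1. Comparison principle

The operation $[X|Y]$ increases with $X$, decreases with $Y$, and obeys $[\rho X|Y/\rho]=\rho[X|Y]$. Moreover,

$$
0\le[X|Y]-X+XYX\le XYXYX,\qquad \frac{X}{1+\|X\|\|Y\|}\le[X|Y]\le X .\tag{B.1}
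$$

Let $a=\min(\sigma^{-2},g^{-2})$. We consider bounded self-adjoint pairs with $C\ge-a/2$ and $\Theta\ge0$. A *subsolution* has $C\le F_1$ and $\Theta\ge F_2$. A *supersolution* has the reverse inequalities.

**Lemma B.1.** *If $(C_1,\Theta_1)$ is a subsolution and $(C_2,\Theta_2)$ a supersolution on the half-line, then $C_1\le C_2$ and $\Theta_1\ge\Theta_2$.*

*Proof.* We use a scaling argument of the kind introduced by Thompson [13]; see [14] for related uniqueness results. Let $\rho\ge1$ be the least number with $C_1+a\le\rho(C_2+a)$ and $\Theta_2\le\rho\Theta_1$. It is finite because $\Theta_1\ge\alpha(\sigma^{-2}+C_1)^{-1}$.

Suppose $\rho>1$. Since $\Sigma_1\le\rho\Sigma_2$,

$$
C_1\le F_1(C_1,\Theta_1)\le\rho F_1(C_2,\Theta_2)\le\rho C_2 .
$$

Hence $C_1+a\le\rho'(C_2+a)$ for some $1\le\rho'<\rho$. It follows that

$$
\Theta_1\ge F_2(C_1,\Theta_1)\ge\frac{\Theta_2}{\rho}+\Big(\frac1{\rho'}-\frac1\rho\Big)\alpha(\sigma^{-2}+C_2)^{-1}.
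$$

Both defining inequalities therefore hold with a smaller $\rho$, a contradiction. ∎

It is easier to construct trial operators on the whole line, where $F_1,F_2$ are defined by the same formulas. Let $\Pi$ project onto $t\le0$. For $S\ge0$, let $S^\flat$ be its shorted operator [15], the largest self-adjoint $S'=\Pi S'\Pi$ with $S'\le S$. For invertible $S$, it is the inverse of $\Pi S^{-1}\Pi$ on the half-line.

Causality gives $\Pi R_\zeta=\Pi R_\zeta\Pi$. If $\Theta=\Pi\Theta\Pi$, the second term of $F_2$ is thus supported on the half-line, and the half-line maps evaluated at $(\Pi C\Pi,\Theta)$ equal $\Pi F_1\Pi$ and $F_2^\flat$. Suppose that whole-line pairs satisfy

$$
\begin{aligned}
&\Pi(C^+-F_1)\Pi\ge0,\qquad \Theta^+\le F_2,\qquad \Theta^+=\Pi\Theta^+\Pi,\\
&\Pi(C^--F_1)\Pi\le0,\qquad \Theta^-\ge F_2 ,
\end{aligned}\tag{B.2}
$$

with $F_1,F_2$ evaluated at the respective pair. Then $(\Pi C^+\Pi,\Theta^+)$ is a supersolution. Since $(\Theta^-)^\flat\le\Theta^-$, monotonicity shows that $(\Pi C^-\Pi,(\Theta^-)^\flat)$ is a subsolution. By lemma B.1, the true solution obeys

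$$
\Pi C^-\Pi\le C\le\Pi C^+\Pi,\qquad \Theta\le\Theta^-.\tag{B.3}
$$

### B.2. Coefficients near the threshold

Define

$$
L(\omega)=\int\frac{d\mu(\zeta)}{|\lambda+i\omega-\zeta|^2},\qquad 
L_2(\omega)=\int\frac{d\mu(\zeta)}{|\lambda+i\omega-\zeta|^4},\qquad d=1-g^2L .
$$

The Cauchy transform $r$ of $\mu$ at $z=\lambda+i\omega$ satisfies $z=1/r+\eta r$. Partial fractions give, for either sign of $\eta$,

$$
L=\frac{|r|^2}{1-|\eta||r|^2},\qquad d=\frac{1-|r|^2}{1-|\eta||r|^2}.
$$

One has $|r|<1$ outside the ellipse with semi-axes $1\pm\eta$, which the line $\operatorname{Re}z=\lambda_c$ touches only at $\omega=0$. Expanding around $r=1$ gives, to leading order,

$$
g^2d\simeq\frac{2(\lambda-\lambda_c)}{1-\eta}+\frac{(1+\eta)\,\omega^2}{(1-\eta)^3}=\varepsilon(u+\nu^2).
$$

At the critical point, $\partial_\lambda L=-2/[g^4(1-\eta)]$ and $g^8L_2=(1+\eta)/(1-\eta)$. The last identity follows from $L_2=-r'''/6$ for $\eta\ge0$, and from $L_2=-\partial_\lambda L/(2\lambda)$ for $\eta<0$.

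Set $m_\varepsilon=g^2d/\varepsilon$ and $q=g^8L_2\,\alpha/\varepsilon^2$. On bounded intervals of $\nu$ we then have

$$
m_\varepsilon\to m,\qquad q\to1,\qquad g^2L\to1 .
$$

Globally, $q$ is bounded, and for large $|\nu|$,

$$
0<1/m_\varepsilon\le\text{const}\,(\nu^{-2}+\varepsilon).\tag{B.4}
$$

### B.3. Slowly varying operators

Let $\operatorname{Op}(f)$ be the operator with kernel

$$
\frac{\omega_*}{2\pi}\int d\nu\,e^{i\nu\omega_*(t-t')}f\Big(\nu,\frac{t+t'}{2\tau_*}\Big).
$$

This is Weyl quantization with small parameter $\hbar=1/(\omega_*\tau_*)\propto\sqrt\varepsilon$. We use three standard facts for functions with all derivatives bounded [16, chapter 4]. The operator $\operatorname{Op}(f)$ is bounded, products obey the Moyal expansion to every order in $\hbar$, and $f\ge0$ implies $\operatorname{Op}(f)\ge-O(\hbar)$.

We need a slightly larger class. Call a smooth, $\varepsilon$-dependent function $f$ a *symbol* if:

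- it is independent of $s$ for $|\nu|\ge\nu_1$, for some fixed $\nu_1$;
- on each bounded interval of $\nu$, it is bounded with all its derivatives, uniformly in $s$ and small $\varepsilon$;
- $|f|=O(1/\varepsilon)$.

A cutoff splits $f$ into a function with bounded derivatives and a Fourier multiplier supported in $|\nu|\ge\nu_1+1$. The multiplier annihilates all $s$-dependent parts up to $O(\hbar^\infty)$. So the Moyal expansion remains valid, and its correction terms, each of which contains an $s$-derivative, are supported in $|\nu|\le\nu_1$. With errors in operator norm, we obtain:

(a) $\operatorname{Op}(f)\operatorname{Op}(f')=\operatorname{Op}(ff')+O(\hbar)$.

(b) If $f\ge f_0$ for a constant $f_0$, then $\operatorname{Op}(f)\ge f_0-O(\hbar)$.

(c) If $f>0$ is bounded and $1/f$ is a symbol, then $\operatorname{Op}(f)$ is positive, with inverse $\operatorname{Op}(1/f)+O(\hbar)$.

For (c), write $\operatorname{Op}(f)\operatorname{Op}(1/f)=1+\hbar\mathcal B$. The support property makes both $\mathcal B$ and $\operatorname{Op}(1/f)\mathcal B$ bounded, which gives the inverse. Positivity follows from (b) applied to $1/f$.

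Note also that $\Pi\operatorname{Op}(f)\Pi$ depends only on the values of $f$ at $s\le0$.

**Lemma B.2.** *Let $c,b$ be bounded real symbols such that $c+\varepsilon a/2$ is positive and its reciprocal is a symbol. Let $C=\operatorname{Op}(c)/\varepsilon$, and let $\Theta=\alpha g^2[\operatorname{Op}(b)+O(\hbar^3)]$ be nonnegative. Then $C\ge-a/2$ and, on the whole line,*

$$
g^2(C-F_1)=\operatorname{Op}(e_1)+O(\hbar),\qquad 
\frac{\Theta-F_2}{\alpha\varepsilon}=\operatorname{Op}(e_2)+O(\hbar),
$$

*where*

$$
e_1=\partial_sc+m_\varepsilon c+qbc^2-g^2L,\qquad 
e_2=-\partial_sb+m_\varepsilon b+qb^2c-\frac1{c+\varepsilon\sigma^{-2}} .
$$

*Proof.* The bound on $C$ follows from (c). Let $\mathcal L(S)=\int d\mu\,R_\zeta SR_\zeta^*$. On multipliers, $\mathcal L$ acts as multiplication by $L$. In general it replaces $f$ exactly by

$$
\int d\mu\int_0^\infty\!\!\int_0^\infty dt_1dt_2\;e^{(\zeta-\lambda-i\omega)t_1+(\bar\zeta-\lambda+i\omega)t_2}\,f\Big(\nu,s-\frac{t_1+t_2}{2\tau_*}\Big).
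$$

Taylor expansion gives $Lf+(2\tau_*)^{-1}\partial_\lambda L\,\partial_sf$, with a remainder that is $O(\varepsilon^2)$, together with its derivatives, and supported in $|\nu|\le\nu_1$. By B.2,

$$
\operatorname{Op}(f)-g^2\mathcal L(\operatorname{Op}(f))=\frac\varepsilon{g^2}\big[\operatorname{Op}(m_\varepsilon f+\partial_sf)+O(\hbar)\big].\tag{B.5}
$$

For $\mathcal L^*(S)=\int d\mu\,R_\zeta^*SR_\zeta$, the same holds with $\partial_s$ replaced by $-\partial_s$.

Put $X_\zeta=R_\zeta\Sigma R_\zeta^*=O(1/\varepsilon)$ and $Y_\zeta=R_\zeta^*\Theta R_\zeta=O(\varepsilon^2)$. By (B.1),

$$
\begin{aligned}
F_1&=L+g^2\mathcal L(C)-\textstyle\int d\mu\,X_\zeta\Theta X_\zeta+O(\varepsilon),\\
F_2&=\alpha(\sigma^{-2}+C)^{-1}+g^2\mathcal L^*(\Theta)-g^2\textstyle\int d\mu\,Y_\zeta\Sigma Y_\zeta+O(\varepsilon^4).
\end{aligned}
$$

Rule (a) gives

$$
g^2\!\int d\mu\,X_\zeta\Theta X_\zeta=\operatorname{Op}(qbc^2)+O(\hbar),\qquad 
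\frac{g^2}{\alpha\varepsilon}\!\int d\mu\,Y_\zeta\Sigma Y_\zeta=\operatorname{Op}(qb^2c)+O(\hbar).
$$

Applying (B.5) to the linear terms and (c) to the inverse completes the proof. ∎

### B.4. Construction of the bounds

By lemma B.2 and rule (b), conditions (B.2) reduce to strict scalar inequalities. We need $\pm e_1\ge\text{const}>0$ for $s\le0$, and $\mp e_2\ge\text{const}>0$ for all $s$, where the upper signs refer to $(C^+,\Theta^+)$.

On bounded intervals of $\nu$, the residuals $e_1,e_2$ converge uniformly to

$$
\mathcal E_1=\partial_sc+mc+bc^2-1,\qquad \mathcal E_2=-\partial_sb+mb+b^2c-1/c .
$$

Let $(c_*,b_*)$ be the solution of section 3.3 at $m=u+\nu^2$. It lies on the unstable manifold of a hyperbolic fixed point and crosses $b=0$ transversally. Hence all its derivatives are bounded on $s\le0$, locally uniformly in $\nu$. By (3.5), $1/(2m)\le c_*\le1/m$ for $m\ge1$. For any $w>0$ and $\kappa\ge0$ independent of $s$,

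$$
\begin{aligned}
\mathcal E_1(wc_*,\kappa b_*/w)&=w-1+w(\kappa-1)b_*c_*^2,\\
\mathcal E_2(wc_*,\kappa b_*/w)&=\frac{\kappa-1}{w}\Big(\frac1{c_*}+\kappa b_*^2c_*\Big).
\end{aligned}\tag{B.6}
$$

Fix $\rho\in(1,2)$ and then a large $\nu_0$. Let $0\le\phi_1\le1$ be a smooth cutoff equal to $1$ on $|\nu|\le\nu_0$ and to $0$ on $|\nu|\ge2\nu_0$. Put $\phi_2(\nu)=\phi_1(\nu/2)$. The remaining parameters are chosen next, and $\varepsilon\to0$ is taken last.

**Upper bound.** Take $\kappa<1$ close to $1$. Take a smooth $\psi$ that vanishes near $0$, with $0\le(\psi^2)'\le1$ and $\psi(b)^2$ uniformly close to $b$. Define

$$
c^+=\phi_2\,\rho c_*+(1-\phi_2)\frac2{m_\varepsilon},\qquad 
b^+=\beta^2,\qquad \beta=\sqrt{\kappa/\rho}\;\phi_1\,\psi(b_*).
$$

- For $|\nu|\le2\nu_0$, first replace $\psi(b_*)^2$ by $b_*$. Then (B.6), with $\kappa\phi_1^2$ in place of $\kappa$, gives $\mathcal E_2\le-(1-\kappa)/(\rho c_*)$. It also gives $\mathcal E_1\ge(\rho-1)/2$, because $\kappa$ is close to $1$ for $|\nu|\le\nu_0$ and $c_*\le1/m$ is small beyond. Restoring $\psi$ does not increase $-\partial_sb^+$, and changes the other terms arbitrarily little.
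- For $2\nu_0\le|\nu|\le4\nu_0$, we have $b^+=0$ and $\mathcal E_2=-1/c^+$. Since $\mathcal E_1$ is now affine in $c$, it is again at least $(\rho-1)/2$.
- For $|\nu|\ge4\nu_0$, we have $e_1=2-g^2L\ge1$ and $e_2=-1/(c^++\varepsilon\sigma^{-2})\le-\text{const}$.

For $s>0$, set $\beta=0$ and extend $c_*$ smoothly to a positive function that is constant for large $s$. Then $e_2\le-\text{const}$ there too. Take

$$
C^+=\operatorname{Op}(c^+)/\varepsilon,\qquad \Theta^+=\alpha g^2\,\Pi\operatorname{Op}(\beta)^2\,\Pi\ge0 .
$$

As $\beta$ is supported in $s\le-\text{const}<0$, the projections cost only $O(\hbar^\infty)$. Also $\operatorname{Op}(\beta)^2=\operatorname{Op}(b^++\hbar^2b_2)+O(\hbar^3)$, with $b_2$ compactly supported in $\nu$, and this correction changes $e_1,e_2$ by $O(\hbar^2)$. Lemma B.2 gives the first line of (B.2).

**Lower bound.** Take $\kappa>1$ close to $1$, then $y>0$ small, and let $\Lambda=5/(ag^2)\ge5$. Define

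$$
c^-=\phi_2\frac{c_*}\rho+(1-\phi_2)\Big(\frac{g^2L}{2m_\varepsilon}-\frac{\varepsilon a}4\Big),\qquad 
b^-=\phi_2\,\rho\kappa b_*+y+(1-\phi_1)\Lambda .
$$

- For $|\nu|\le\nu_0$, (B.6) with $w=1/\rho$ gives $\mathcal E_1\le-\text{const}$ and $\mathcal E_2\ge\text{const}>0$. These bounds survive the addition of a small $y$.
- For $\nu_0\le|\nu|\le4\nu_0$, we have $\mathcal E_1\le1/\rho-1+O(\Lambda/m^2)<0$. Up to $2\nu_0$, (B.6) still gives $\mathcal E_2>0$, since adding a positive constant to $b$ increases $\mathcal E_2$ when $m>0$. Beyond $2\nu_0$ we have $b^-\ge\Lambda$, $\partial_sb^-\le0$ and, in the limit, $c^-\ge1/(4m)$. So $\mathcal E_2\ge(\Lambda-4)m$.
- For $|\nu|\ge4\nu_0$, use $g^2L+d=1$ and $ag^2\le1$. These give $c^-+\varepsilon\sigma^{-2}\ge ag^2/(2m_\varepsilon)$ and
$$
e_1\le-\frac{ag^2}4+O\big(\Lambda(m_\varepsilon^{-2}+\varepsilon^2)\big),\qquad 
e_2\ge\Big(\Lambda-\frac2{ag^2}\Big)m_\varepsilon .
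$$
By (B.4), both have the required sign.

Extend $c_*$ and $b_*$ smoothly to $s>0$, constant for large $s$, keeping $c_*>0$ and $b^-\ge y/2$. The bound on $e_2$ persists on some interval $[0,s_1]$. For $|\nu|\le4\nu_0$, the residual $e_2$ increases without bound as $c$ increases. We therefore add to $c^-$ a large nonnegative function, compactly supported in $\nu$, that vanishes for $s\le0$ and is constant on $\{s\ge s_1,\ |\nu|\le4\nu_0\}$. This makes $e_2\ge\text{const}>0$ everywhere.

Since $c^-+\varepsilon a/2\ge\varepsilon a/4$, lemma B.2 applies to $C^-=\operatorname{Op}(c^-)/\varepsilon$ and $\Theta^-=\alpha g^2\operatorname{Op}(b^-)$. It gives the second line of (B.2).

### B.5. From operators to correlation functions

By (B.3), $\|C\|=O(1/\varepsilon)$ and $\|\Theta\|=O(\varepsilon^2)$. Inserting (B.3) in $C=F_1$ and using (B.1), we find on the half-line

$$
(1-O(\varepsilon))\,\mathcal L(1+g^2C^-)\le C\le\mathcal L(1+g^2C^+).
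$$

All three operators have continuous kernels, so the inequalities hold on the diagonal.

The symbol of $\varepsilon\mathcal L(1+g^2C^\pm)$ is $\varepsilon L+g^2Lc^\pm$, up to an $O(\varepsilon)$ term compactly supported in $\nu$. On $|\nu|\le\nu_0$ and $s\le0$, it converges uniformly to $\rho^{\pm1}c_*$. By (3.5), (B.4) and $\varepsilon\int L\,d\nu=O(\hbar)$, its absolute integral over $|\nu|\ge\nu_0$ is $O(1/\nu_0)+o(1)$. Hence, uniformly in $t,t'\le0$,

$$
\frac\varepsilon{\omega_*}\mathcal L(1+g^2C^\pm)(t,t')=\int\frac{d\nu}{2\pi}e^{i\nu\omega_*(t-t')}c_*\Big(\nu,\frac{t+t'}{2\tau_*}\Big)+O(\rho-1)+O(1/\nu_0)+o(1).
$$

Letting $\varepsilon\to0$, then $\nu_0\to\infty$ and $\rho\to1$, proves (3.2) for $t=t'$. The kernel $\mathcal L(1+g^2C^+)-C$ is nonnegative definite, so the Cauchy–Schwarz inequality extends the result to $t\ne t'$. ∎

## Appendix C. Unstable dynamics

We prove theorem 3 by a determinant version of the Poisson sensitivity bounds of control theory [17].

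If $(A,K)$ is not detectable, the error is infinite. Otherwise $AP+PA^T+1=PK^TKP$, and $F=A-PK^TK$ is stable [4]. For $x=\operatorname{Re}z\ge0$, put $R=(z-A)^{-1}$ and $W=1+KRPK^T$. The Riccati equation gives

$$
\det W=\frac{\det(z-F)}{\det(z-A)},\qquad WW^*=1+KR(1+2xP)R^*K^T .\tag{C.1}
$$

Let $w_i^-$ be the eigenvalues of $A$, with those in the right half-plane reflected by $w\mapsto-\bar w$. By (C.1), the function $\prod_i(z-w_i^-)/\det(z-F)$ has modulus at most one on the imaginary axis. By the maximum principle, the same holds for $x>0$.

Next, write $WW^*=Z\operatorname{diag}(1,1+2xP)Z^*$ with $Z=(1,KR)$. Eigenvalue interlacing bounds its determinant by $\det(ZZ^*)$ times the product of the $N^{\rm s}$ largest eigenvalues of $1+2xP$. The arithmetic–geometric mean inequality then gives

$$
\prod_i|z-w_i^-|^2\le\Big(1+\frac{2x\operatorname{tr}P}{N^{\rm s}}\Big)^{N^{\rm s}}\det\big[(z-A)^*(z-A)+K^TK\big].
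$$

Since $K^TK$ has rank at most $N^{\rm s}$, for any $\epsilon>0$ the last determinant is at most

$$
(1+k_0^2/\epsilon^2)^{N^{\rm s}}\det\big[(z-A)^*(z-A)+\epsilon^2\big].
$$

We now use two known results. The eigenvalue distribution of $A$ converges to $\mu_A$ [18]. Also, $N^{-1}\ln\det[(z-A)^*(z-A)+\epsilon^2]$ converges to a limit $\Delta_\epsilon(z)$, and $\Delta_\epsilon(z)\downarrow2\int\ln|z-w|\,d\mu_A(w)$ as $\epsilon\downarrow0$, because $\mu_A$ is the Brown measure of the limiting operator [19]. Thus, uniformly in $K$,

$$
\alpha\ln\Big(1+\frac{2x\operatorname{tr}P}{N^{\rm s}}\Big)\ge2\int\ln|z-w^-|\,d\mu_A-\Delta_\epsilon(z)-\alpha\ln\Big(1+\frac{k_0^2}{\epsilon^2}\Big)-o(1).
$$

Choose $z$, and then $\epsilon$, so that the first two terms on the right together exceed $2V-\delta/2$. Taking $\alpha$ small proves the theorem. ∎

To evaluate $V$ near the threshold, put $h=\lambda_c-\lambda$. The unstable eigenvalues fill a cap of width $h$ and height of order $\sqrt h$, with density $1/[\pi(1-\eta^2)]$. The integrand in $V$ is positive, and its integral over a full vertical line is $2\pi\min(\operatorname{Re}z,\operatorname{Re}w)$. Hence $V\le h^2/(1-\eta^2)$. The choice $z=h$ attains this value asymptotically as $h\to0$, because the height of the cap is much larger than its width.
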